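# Counting flat surfaces with small cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie and Weiss proved that in a fixed genus only finitely many flat surfaces, up to affine equivalence, have a Veech group with a cusp of area at most $T$. We weaken the hypothesis and determine the growth rate. Consider flat surfaces of genus $g$ with $n$ marked points, and let $h=6g-6+2n\ge4$. The number whose cusps do not admit disjoint embedded neighbourhoods of a common area greater than $T$ is $T^{h+o(1)}$. The same holds for the number of their Veech groups. Counted together with an offending pair of cusps, their number has exact order $(T\log T)^h$. For the original Smillie–Weiss count we prove a lower bound $T^{h/2}$ and a power-saving upper bound $T^{h-\kappa}$.

## 1. Introduction

Fix $g,n$ with $\xi=3g-3+n\ge2$, and put $h=2\xi$. A *flat surface* $M$ is a nonzero quadratic differential on a closed Riemann surface of genus $g$, holomorphic except for at most simple poles at $n$ marked points. Translation surfaces are included. Affine maps preserve the orientation and the set of marked points. The Veech group is $\Gamma_M\subset \mathrm{PSL}_2(\mathbb R)$.

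For a maximal parabolic subgroup $P\subset\Gamma_M$, let $B_P(T)$ be the open $P$-invariant horoball whose quotient by $P$ has area $T$. For $P'\ne P$, let $t(P,P')$ be the value of $T$ at which $B_P(T)$ and $B_{P'}(T)$ are tangent. Define
$$t_0(M,P)=\inf_{\gamma\in\Gamma_M\smallsetminus P} t(P,\gamma P\gamma^{-1}),\qquad \tau(M)=\inf_{P\ne P'}t(P,P').$$

The number $t_0(M,P)$ is the *cusp area* of Smillie and Weiss. The number $\tau(M)$ is the largest $T$ for which the area-$T$ neighbourhoods of all cusps are embedded and pairwise disjoint. It measures Brooks's "large cusps" condition [B]. Since $\tau(M)\le t_0(M,P)$, a bound on $\tau$ is a weaker hypothesis than a bound on a cusp area.

We consider four counts, the first three up to affine equivalence:

- $N_{\rm cusp}(T)$ counts pairs $(M,P)$ with $t_0(M,P)\le T$.
- $N_{\rm pair}(T)$ counts triples $(M,P,P')$ with $t(P,P')\le T$.
- $N_{\rm surf}(T)$ counts surfaces $M$ with $\tau(M)\le T$.
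- $N_{\rm grp}(T)$ counts conjugacy classes of groups $\Gamma_M$ with $\tau(M)\le T$.

### Previous results

Smillie and Weiss [SW] proved that $N_{\rm cusp}(T)$ is finite. Their explicit bound enumerates pairs of permutations and is superexponential in $T$.

They also note that a small cusp produces a short closed Teichmüller geodesic. In fact $t_0\le T$ gives a hyperbolic element with eigenvalue $O(T)$, and $\tau\le T$ gives one with eigenvalue $O(T^2)$. The Eskin–Mirzakhani count of closed geodesics [EM] then bounds the numbers of such surfaces polynomially, with exponents $h$ and $2h$ respectively. These are the best bounds I know how to extract from the literature.

Later restrictions on Veech groups concern other invariants, such as trace fields [EFW] and critical exponents [So]. Han [H] and Dowdall–Masur [DM] count individual multitwists by their displacement in Teichmüller space, which is a related but different problem.

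### New results

Implied constants depend only on $g,n$ unless indicated, and $T$ is sufficiently large.

**Theorem A.** $N_{\rm pair}(T)\asymp (T\log T)^{h}$.

**Theorem B.** For every $\varepsilon>0$,
$$T^{h-\varepsilon}\ll_\varepsilon N_{\rm grp}(T)\le N_{\rm surf}(T)\ll (T\log T)^h .$$

**Theorem C.** There is $\kappa=\kappa(g,n)>0$ such that
$$T^{h/2}\ll N_{\rm cusp}(T)\ll T^{h-\kappa}.$$

Thus the exponent $2h$ is replaced by the sharp exponent $h$, and the exponent $h$ for the original count is strictly lowered. I do not determine the exact exponent of $N_{\rm cusp}$.

Theorems B and C show that the surfaces covered by [SW] form a polynomially small fraction of those with $\tau\le T$. Also, every lattice Veech group has a cusp, so there are $O(T^{h-\kappa})$ Teichmüller curves of area at most $T$ in $\mathcal M_{g,n}$.

**Remark 1 (the topology must be fixed).** Theorem 1.3 in the arXiv version of [SW] is stated with only the number of cylinders fixed. In that form it fails. For odd $N\ge3$, index unit squares by the dihedral group $\langle r,s\mid r^N,s^2,(rs)^2\rangle$. Glue $xr$ to the right of $x$ and $xs$ above it. The surface has genus $N$ and two horizontal cylinders.

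The dihedral group has three generating pairs up to automorphism. Hence the Veech group contains a subgroup of index at most $3$ in $\mathrm{PSL}_2(\mathbb Z)$, and every cusp area is at most $\pi$. The constant $C_m$ in [SW, Proposition 2.1] must therefore depend on the topology. The statement for fixed $(g,n)$ is unaffected.

## 2. From cusps to multicurves

In topological arguments we replace the marked points by boundary circles and call the resulting compact surface $S$. Its mapping class group $\mathrm{Mod}$ may permute and rotate the boundary circles.

A *curve* is an isotopy class of essential, nonperipheral simple closed curves. A *system* is an ordered tuple of distinct disjoint curves. A *multicurve* is a nonnegative integer combination of the curves of a system. We write $\|\cdot\|$ for length in a fixed hyperbolic metric. Measured laminations $\lambda,\mu$ *fill* if $i(\lambda,\nu)+i(\mu,\nu)>0$ for every nonzero $\nu\in\mathcal{ML}$.

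We use the following standard facts.

**(F1)** Taking horizontal and vertical foliations identifies the space of marked flat surfaces, equivariantly and homeomorphically, with the open set of filling pairs in $\mathcal{ML}^2$ [GM]. In particular $\mathrm{Mod}$ acts properly discontinuously on that set.

**(F2)** A compact surface $R$ has $O(L^{\dim\mathcal{ML}(R)})$ multicurves of length at most $L$, for $L\ge1$. If $R$ is connected and $L$ is large, each mapping class group orbit of curves contains $\asymp L^{\dim\mathcal{ML}(R)}$ curves of length at most $L$ [Mi].

**(F3)** $\mathrm{Mod}$ acts minimally on $\mathcal{PML}$ [FLP].

We recall the construction of Thurston and Veech [T, V]. A *datum* $(\alpha,\beta,d,e)$ consists of systems $\alpha=(\alpha_1,\dots,\alpha_m)$ and $\beta=(\beta_1,\dots,\beta_k)$ that fill, and vectors $d,e$ of $m$ and $k$ positive integers. It is *primitive* if $\gcd(d)=\gcd(e)=1$.

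Put $A_{ij}=i(\alpha_i,\beta_j)$, $D=\operatorname{diag}(d)$ and $E=\operatorname{diag}(e)$. By Perron–Frobenius there are a unique $t>0$ and positive vectors $a,b$, unique up to a common factor, with
$$DAb=ta,\qquad EA^{\mathsf T}a=tb. \tag{1}$$
The number $t$ is the operator norm of $D^{1/2}AE^{1/2}$, so
$$\max_{i,j}\sqrt{d_ie_j}\,A_{ij}\le t\le\sum_{i,j}\sqrt{d_ie_j}\,A_{ij}. \tag{2}$$

Let $M$ have horizontal foliation $\sum a_i\alpha_i$ and vertical foliation $\sum b_j\beta_j$. Its horizontal cylinders have heights $a_i$ and moduli $d_i/t$. Its vertical cylinders have moduli $e_j/t$. The corresponding multitwists are affine, with derivatives
$$\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\-t&1\end{pmatrix}. \tag{3}$$
Let $P,P'$ be the maximal parabolic subgroups containing these elements.

**Lemma 2.** There is $K=K(g,n)$ such that the following hold.

(a) The triple defined by a datum has $t(P,P')\le t$. Its affine class determines $(\alpha,\beta)$ up to $\mathrm{Mod}$ and reordering, and determines $d$ and $e$ up to scalar factors.

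(b) Every triple $(M,P,P')$ is affinely equivalent to one defined by a datum with $t=K\,t(P,P')$.

(c) If $P$ and $P'$ are conjugate in $\Gamma_M$, the datum in (b) can be chosen with $e=d$, $b=a$ and $\beta=f\alpha$ for some $f\in\mathrm{Mod}$.

*Proof.* If the matrices (3) generate $P$ and $P'$, the horoballs are $\{\operatorname{Im}z>t/T\}$ and its image under $z\mapsto-1/z$. So $t(P,P')=t$. Replacing the generators by roots decreases $t(P,P')$. Affine maps preserve cylinders and ratios of moduli of parallel cylinders. This proves (a).

For (b), normalize so that $P,P'$ are generated by (3) with parameter $t(P,P')$. Both coordinate directions decompose into cylinders [V]. The number of separatrices in either direction is bounded in terms of $g,n$. So, for a fixed $K$, the $K$-th power of each of the two affine automorphisms fixes every separatrix in its own direction. It then fixes the cylinder boundaries pointwise and is a multitwist. The twist exponents $d,e$ and cylinder heights $a,b$ satisfy (1) with $t=K\,t(P,P')$.

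For (c), an element of $\mathrm{SL}_2(\mathbb R)$ conjugating the group generated by the first matrix in (3) to that generated by the second sends $(1,0)$ to $\pm(0,1)$. The corresponding affine automorphism $f$ therefore takes horizontal cylinders to vertical ones, preserving circumferences and areas. ∎

## 3. Counting curves with individual length bounds

The main estimate of the paper is Proposition 5. It rests on a doubling property for counts of multicurves that is uniform in the length function.

Let $R$ be a compact oriented surface whose components have negative Euler characteristic. Let $\mathcal A$ be a family of disjoint, pairwise nonisotopic curves and essential proper arcs. Let $H$ be the group of mapping classes represented by homeomorphisms that are the identity on $\mathcal A\cup\partial R$.

A multicurve is *admissible* if each of its components crosses $\mathcal A$. The empty multicurve is admissible. Constants in Lemmas 3 and 4 depend on $(R,\mathcal A)$.

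**Lemma 3.** There are finitely many rational polyhedral cones in nonnegative orthants, with maps $z\mapsto\lambda(z)$ from their integer points to admissible multicurves, such that:

(a) on each cone, $i(\sigma,\lambda(z))$ is linear in $z$ for each $\sigma\in\mathcal A$, and $\|\lambda(z)\|\ll|z|\asymp\sum_\sigma i(\sigma,\lambda(z))$;

(b) each $H$-orbit of admissible multicurves is hit at least once and at most $O(1)$ times;

(c) each cone has dimension at most $\dim\mathcal{ML}(R)$.

*Proof.* We use a version of normal coordinates. Cut $R$ along $\mathcal A$ to get $R'$, and call the two copies of each $\sigma$ *sides*. An admissible multicurve in minimal position is cut into arcs joining sides, none isotopic into a side. Group these arcs into bands of parallel arcs, where isotopies may slide endpoints within sides. The set of isotopy classes of the bands is the *diagram* of the multicurve.

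Euler characteristic bounds the number of bands. Hence there are finitely many diagrams up to $H$. Fix a representative of each.

Give the arcs $b$ of a diagram integer weights $x_b\ge0$ so that the two sides of each $\sigma$ receive the same total weight $k_\sigma$. Draw $x_b$ parallel copies of $b$. If $\sigma$ is an arc, there is a unique way to join the strands across it. If $\sigma$ is closed, join them with an integer twist $n_\sigma$, measured from fixed reference points between band ends. A Dehn twist about $\sigma$ changes $n_\sigma$ by $k_\sigma$, so we may require $0\le n_\sigma\le k_\sigma$. These conditions on $z=((x_b),(n_\sigma))$ define the cone, and every orbit is obtained.

The resulting curves form no bigons with $\mathcal A$. They are therefore essential, and $i(\sigma,\lambda(z))=k_\sigma$. A peripheral component would require the diagram to contain all the corner arcs around a component of $\partial R$. But then the multicurve from which the diagram came would have had a peripheral component too. So $\lambda(z)$ is admissible. Since $\sum k_\sigma=\sum x_b$, (a) follows.

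By uniqueness of minimal position, the orbit of $\lambda(z)$ determines the list of nonzero band weights. This leaves $O(1)$ choices for $(x_b)$. Each band end has a first strand, because no component of $R'$ is an annulus between two closed sides. The residue of $n_\sigma$ modulo $k_\sigma$ is the offset between the first strands of two band ends on opposite sides of $\sigma$. The orbit determines a list of $O(1)$ such offsets. This proves (b).

A rational cone of dimension $q$ has $\asymp L^q$ integer points of size at most $L$. So (a), (b) and (F2) imply (c). ∎

**Lemma 4 (doubling).** Given positive numbers $c_\sigma$, let $N(L)$ be the number of $H$-orbits of admissible multicurves with $\sum c_\sigma i(\sigma,\lambda)\le L$. Then
$$N(\rho L)\ll \rho^{\dim\mathcal{ML}(R)}N(L)\qquad(\rho\ge1,\ L>0),$$
uniformly in the $c_\sigma$.

*Proof.* Subdivide the cones of Lemma 3 into simplicial cones. On one of them, with integer generators $z_1,\dots,z_q$, the weighted intersection number is a positive linear form $\ell$. Every integer point is a nonnegative integer combination of the $z_p$ plus one of finitely many points of the cone. So the number of integer points with $\ell\le L$ is
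$$\asymp\prod_{p=1}^q\Bigl(1+\frac{L}{\ell(z_p)}\Bigr),$$
with constants independent of $\ell$. By Lemma 3(b), $N(L)$ is comparable to the sum of these products. Now use Lemma 3(c). ∎

**Proposition 5.** Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a system on $S$, with stabilizer $G\subset\mathrm{Mod}$. Let $u_1,\dots,u_m,L_1,\dots,L_k\in[1,T]$, and put $\ell(\gamma)=\sum u_i\,i(\alpha_i,\gamma)$. The number of $G$-orbits of systems $(\beta_1,\dots,\beta_k)$ with $0<\ell(\beta_j)\le L_j$ for all $j$ is
$$\ll T^h\prod_{i=1}^m u_i^{-2}\prod_{j=1}^k(L_j/T)^2 .$$

*Proof.* Assume $L_1\le\dots\le L_k$ and put $L_0=1/2$. Let $Z_j(L)$ count the $G$-orbits of tuples $(\beta_1,\dots,\beta_j;\lambda)$ such that:

- $(\beta_1,\dots,\beta_j)$ is a system satisfying the first $j$ length conditions;
- $\lambda$ is a possibly empty multicurve, disjoint from these curves and containing none of them;
- every component of $\lambda$ crosses $\alpha$, and $\ell(\lambda)\le L$.

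Then $Z_0(L_0)=1$, and the number to be bounded is at most $Z_k(T)$. Absorbing $\beta_{j+1}$ into $\lambda$ is at most $\xi$-to-one on orbits, so
$$Z_{j+1}(L_{j+1})\le\xi\, Z_j(2L_{j+1}). \tag{4}$$

Let $r(L)=\#\{i:u_i>L\}$. We claim that
$$Z_j(L')\ll (L'/L)^{h-2j-2r(L')}Z_j(L)\qquad(L_j\le L\le L'). \tag{5}$$

Fix $(\beta_1,\dots,\beta_j)$. A curve with $\ell\le L'$ is disjoint from every $\alpha_i$ with $u_i>L'$. These $\alpha_i$ and $\beta_1,\dots,\beta_j$ therefore form a system of $j+r(L')$ curves. Cutting along it gives a surface $R$ with
$$\dim\mathcal{ML}(R)=h-2j-2r(L').$$
The remaining curves of $\alpha$ become curves and arcs in $R$. Keep one from each isotopy class to form $\mathcal A$. The multicurves $\lambda$ under consideration are the admissible multicurves of $R$ satisfying the length bound. On these, $\ell=\sum c_\sigma i(\sigma,\cdot)$ with all $c_\sigma>0$.

The stabilizer of $(\beta_1,\dots,\beta_j)$ in $G$ acts on $R$ through a group containing $H$. That group permutes the boundary components and the oriented classes of $\mathcal A$, and the elements fixing all of these lie in $H$. So $H$ has bounded index, and the two orbit counts are comparable.

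Only finitely many topological types of $(R,\mathcal A)$ occur. Applying Lemma 4 and summing over the orbits of $(\beta_1,\dots,\beta_j)$ proves (5).

Now increase the scale from $1/2$ to $T$. Between consecutive values among the $L_j$ and $u_i$, apply (5) up to within a factor $2$ of the right endpoint. The remaining factor $2$ costs only a constant, again by (5). At each $L_{j+1}$ apply (4). There are boundedly many steps, so
$$Z_k(T)\ll\exp\int_{1/2}^T\bigl(h-2\#\{j:L_j\le s\}-2r(s)\bigr)\frac{ds}{s}.$$
Evaluating the integral gives the stated bound. ∎

**Upper bounds in Theorems A and B.** There are finitely many systems $\alpha$ up to $\mathrm{Mod}$. If a datum has $t\le T$, then (2) gives $d_i,e_j\le T^2$ and
$$\sum_i\sqrt{d_i}\,A_{ij}\le\xi T/\sqrt{e_j}.$$
Apply Proposition 5 with $\xi T$ in place of $T$, with $u_i=\sqrt{d_i}$ and $L_j=\xi T/\sqrt{e_j}$. For fixed $d,e$ we obtain
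$$\#\bigl(\{(\alpha,\beta):t\le T\}/\mathrm{Mod}\bigr)\ll\frac{T^h}{\prod d_i\prod e_j}. \tag{6}$$
There are at most $h$ weights in all, so the sum over $d,e$ is $O((T\log T)^h)$. By Lemma 2(b), this bounds $N_{\rm pair}(T)$.

In particular the infima defining $t_0$ and $\tau$ are attained when finite. Hence $N_{\rm grp}\le N_{\rm surf}\le N_{\rm pair}$. ∎

## 4. The lower bound in Theorem A

**Lemma 6.** Let $R$ be connected, with $\dim\mathcal{ML}(R)=2q\ge2$. For $1\le L_1\le\dots\le L_q$, there are $\gg\prod L_i^2$ ordered pants decompositions with $\|\alpha_1\|\ge L_1$ and $\|\alpha_i\|\ll L_i$ for all $i$.

*Proof.* Fix a curve $\alpha^0$ that is nonseparating or cuts off a pair of pants. We first show that every curve $\alpha_1$ in its orbit can be written as $f\alpha^0$ with
$$\|f\gamma\|\ll\|\alpha_1\|\,\|\gamma\|\quad\text{for all curves }\gamma. \tag{7}$$

This is a standard spanning-tree argument. Take a fixed graph containing $\partial R$ whose faces are discs, and add $\alpha_1$ to it. The total length is $O(\|\alpha_1\|)$. Delete edges outside $\alpha_1\cup\partial R$ that separate distinct faces, until each component of $R\smallsetminus\alpha_1$ contains just one face. Then prune leaves and suppress vertices of valence two.

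The resulting graph $\Theta$ has at most two faces, all discs, so it has boundedly many edges. Hence $(R,\Theta,\alpha_1)$ is the image under some $f$ of one of finitely many models $(R,\Theta^0,\alpha^0)$. A curve $\gamma$ is homotopic to a path with $O(\|\gamma\|)$ edges in $\Theta^0$. The image of each edge has length $O(\|\alpha_1\|)$. This proves (7).

By (F2), there are $\gg L_1^{2q}$ choices of $\alpha_1$ with $L_1\le\|\alpha_1\|\ll L_1$. This settles $q=1$.

For $q>1$, the complement of $\alpha^0$ has exactly one component that is not a pair of pants. Apply induction there with parameters $L_i/L_1$, $i\ge2$, and transport the resulting curves by $f$. By (7) they satisfy the length bounds. The number of decompositions obtained is
$$\gg L_1^{2q}\prod_{i\ge2}(L_i/L_1)^2=\prod_i L_i^2 .\qquad∎$$

Choose powers of two $1\le L_1\le\dots\le L_\xi\le T^{1/4}$. There are $\gg(\log T)^\xi$ choices. For each, take the pants decompositions $\alpha$ of $S$ from Lemma 6, and all integer vectors $d$ with
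$$T/L_i^2\le d_i<2T/L_i^2,\qquad\gcd(d)=1 .$$
Since $\xi\ge2$ and the intervals are long, a positive proportion of the integer vectors in this box are primitive. Different tuples $(L_i)$ give disjoint boxes. We obtain $\gg(T\log T)^\xi$ pairs $(\alpha,d)$. For each of them,
$$\lambda(\alpha,d)=T^{-1/2}\sum\sqrt{d_i}\,\alpha_i$$
has length $\asymp1$.

Choose compact sets $U^+,U^-\subset\mathcal{PML}$ with nonempty interiors such that all pairs in $U^+\times U^-$ fill. By (F3), finitely many translates of either set cover $\mathcal{PML}$. By the pigeonhole principle, we can translate a fixed proportion of our pairs into each of them.

This gives two families $W^\pm$, each of size $\gg(T\log T)^\xi$. Their laminations lie in compact sets $K^\pm\subset\mathcal{ML}$, independent of $T$, such that $K^+\times K^-$ consists of filling pairs.

Each element of $W^+\times W^-$ is a primitive datum, and (2) gives
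$$t\le T\,i\bigl(\lambda(\alpha,d),\lambda(\beta,e)\bigr)\ll T.$$
By proper discontinuity, each $\mathrm{Mod}$-orbit contains $O(1)$ of these data. Lemma 2(a) gives $N_{\rm pair}(CT)\gg(T\log T)^{2\xi}$ for some constant $C$. This completes Theorem A. ∎

## 5. Distinct Veech groups

One surface can carry many pairs of cusps, so the lower bound in Theorem B needs a separate argument. We use three arithmetic results.

- **Hilbert irreducibility** [C]. If $F(x,d)\in\mathbb Q[x,d_1,\dots,d_\xi]$ is irreducible and involves $x$, then $F(\cdot,d)$ is irreducible for a set of integer vectors $d$ of density one.
- **Ekedahl's sieve** [E]. Suppose finitely many integer polynomials have a common complex zero set of codimension at least two. Then the upper density of the integer points at which their gcd exceeds $Y$ tends to $0$ as $Y\to\infty$.
- **Dimension growth** [Sa]. An integral projective variety over $\mathbb Q$ of dimension $q$ and degree at least two has $O_\varepsilon(X^{q+\varepsilon})$ rational points of height at most $X$.

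### A family of surfaces

Fix a pants decomposition $\alpha$. For $j=1,\dots,\xi$ in turn, replace $\alpha_j$ by a curve $\beta_j$ that crosses it and is disjoint from the other curves of the current decomposition. The matrix $A$ is then triangular with nonzero diagonal. The decompositions $\alpha$ and $\beta$ have no common curve, so they fill.

The matrix $Q=AA^{\mathsf T}$ is positive definite. It is not block diagonal in any ordering of the indices, because $\alpha\cup\beta$ is connected.

Let $M_d$ be the surface of the datum $(\alpha,\beta,d,(1,\dots,1))$, where $d\in[X,2X]^\xi$. Put $B=DQ$ and $\theta=t^2$. Then $Ba=\theta a$ and $\tau(M_d)\le t\ll\sqrt X$. For real $d$, the matrix $B$ is self-adjoint for the fixed inner product $x^{\mathsf T}Qy$.

**Lemma 7.** The polynomial $\det(xI-DQ)$ is irreducible in $\mathbb C[x,d]$. The set of $d\in\mathbb C^\xi$ for which $I,B,\dots,B^{\xi-1}$ are linearly dependent has codimension at least two.

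*Proof.* Put $W=Q^{-1}$ and $p(y)=\det(\operatorname{diag}(y)-W)$. This polynomial has degree one in each variable, so two nonconstant factors would involve complementary sets of variables. Take $y_i,y_j$ from different sets. Comparing coefficients of $\prod_{l\ne i,j}y_l$ gives
$$W_{ii}W_{jj}-W_{ij}^2=W_{ii}W_{jj}.$$
Then $W$, and hence $Q$, would be block diagonal. So $p$ is irreducible. Its homogenization is a constant multiple of $\det(xI-DQ)$, which proves the first assertion.

For each $i$, write $p=y_ip_i+q_i$ with $p_i,q_i$ independent of $y_i$. They are coprime. The singular locus of $\{p=0\}$ lies in $\{p_i=q_i=0\}$, which has codimension at least two and is invariant under translation in $y_i$. A codimension-two component of the singular locus would be a component of each of these sets. It would then be invariant under all translations, which is impossible. So the singular locus has codimension at least three.

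The powers of $B$ are dependent exactly when some eigenvalue $x$ has an eigenspace of dimension at least two. If $x=0$, two of the $d_i$ vanish. If $x\ne0$, then $d/x$ is a singular point of $\{p=0\}$. In both cases $d$ lies in a set of codimension at least two. ∎

Put $N=\xi(\xi-1)/2$ and $\mathcal L_d=\mathbb Q[B]\cap\mathrm{Mat}_\xi(\mathbb Z)$. Call an integer vector $d\in[X,2X]^\xi$ *good* if:

1. $\gcd(d)=1$;
2. the characteristic polynomial of $B$ is irreducible over $\mathbb Q$;
3. the lattice $\mathcal L_d$ has covolume at least $X^{N-1/2}$ in its real span.

There are $\gg X^\xi$ good vectors. Condition 1 has positive density, and condition 2 has density one. For condition 3, put $w(d)=I\wedge B\wedge\dots\wedge B^{\xi-1}$. Its coordinates are homogeneous integer polynomials of degree $N$, and the covolume equals $|w(d)|/\gcd(w(d))$. By homogeneity, $|w(d)|\ge X^{N-1/4}$ for all but $o(X^\xi)$ vectors. By Lemma 7 and Ekedahl's sieve, $\gcd(w(d))\le X^{1/4}$ for all but $o(X^\xi)$ vectors.

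**Lemma 8.** Let $X$ be large. Suppose $d,d'$ are good and $M_d,M_{d'}$ have conjugate Veech groups. Then $D'Q$ has the same characteristic polynomial as $kDQ+lI$, for some rationals $k=O(1)$ and $l=O(X)$ with bounded denominators.

*Proof.* Let $\Lambda\subset\mathbb R^2$ be the group generated by the holonomy vectors of saddle connections of $M_d$. Its vertical projection is $\mathfrak a=\sum\mathbb Za_i$. Each matrix $\gamma$ representing an element of the Veech group preserves $\Lambda$. Since $\gamma+\gamma^{-1}=(\operatorname{tr}\gamma)I$, we have $(\operatorname{tr}\gamma)\mathfrak a\subset\mathfrak a$.

The product of the matrices (3) for $M_{d'}$ has trace $2-\theta'$. Hence $\theta'\mathfrak a\subset\mathfrak a$, so $Ca=\theta'a$ for some integer matrix $C$.

By condition 2 the $a_i$ are linearly independent over $\mathbb Q$. So a rational matrix that annihilates $a$ is zero. Applying this to $BC-CB$ shows that $C$ commutes with $B$, and hence $C\in\mathcal L_d$. The same observation shows that the minimal polynomial of $\theta'$ annihilates $C$. Thus $C$ and $D'Q$ have the same characteristic polynomial.

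As a polynomial in $B$, the matrix $C$ is self-adjoint for our fixed inner product. Its eigenvalues are $O(X)$, so its entries are $O(X)$.

Expand $C$ in the basis $I,B,\dots,B^{\xi-1}$. Suppose $B^j$ occurs for some $j\ge2$. Replacing $B^j$ by $C$ gives $\xi$ independent elements of $\mathcal L_d$ whose norms have product $O(X^{N-1})$. This contradicts condition 3. Therefore $C=kB+lI$ with $k,l\in\mathbb Q$.

The off-diagonal entries $kd_iQ_{ij}$ are integers of size $O(X)$. Every row of $Q$ has a nonzero off-diagonal entry, and $\gcd(d)=1$. So $k$ is bounded and has bounded denominator. The assertions about $l$ follow from a diagonal entry. ∎

### Completion of Theorem B

For each of the finitely many possible $k$, let $V_k\subset\mathbb C^{2\xi+1}$ be the cone of triples $(d,d',l)$ for which $D'Q$ and $kDQ+lI$ have the same characteristic polynomial.

If $(0,d',0)\in V_k$, then $D'Q$ is nilpotent, and this forces $d'=0$. Indeed, if $d'$ had nonempty support $J$, one nonleading coefficient of the characteristic polynomial would be $\pm\det(Q_{J\times J})\prod_{j\in J}d'_j\ne0$. Thus $V_k$ meets a $\xi$-dimensional linear subspace only at the origin, and $\dim V_k\le\xi+1$.

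No component of dimension $\xi+1$ is a rational linear subspace. Such a component would project isomorphically to $(d,l)$-space, so it would contain a rational point $(0,d',1)$. The self-adjoint matrix $D'Q$ would have all eigenvalues equal to $1$, and so would equal $I$. But $Q$ is not diagonal.

Apply dimension growth to the components of $\mathbb P(V_k)$ of dimension $\xi$, and the trivial bound to the smaller components. Summing over integer multiples of primitive points shows that $V_k$ has $O_\varepsilon(X^{\xi+\varepsilon})$ integer points of size $O(X)$.

By Lemma 8, only $O_\varepsilon(X^{\xi+\varepsilon})$ pairs of good vectors give conjugate Veech groups. By Cauchy–Schwarz, the $\gg X^\xi$ good vectors give $\gg_\varepsilon X^{\xi-\varepsilon}$ conjugacy classes. Taking $X$ to be a small constant multiple of $T^2$ proves Theorem B. ∎

## 6. The original cusp count

### 6.1. The lower bound

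Choose an orientation-preserving involution $\psi$ of $S$ that acts nontrivially on $\mathcal{PML}$. A hyperelliptic involution preserving the marked set works unless $(g,n)$ is $(2,0)$ or $(1,2)$. In those cases use, respectively, an involution with two fixed points and an elliptic involution fixing both marked points.

Take a nonempty open set $U\subset\mathcal{PML}$ with $\psi U\cap U=\varnothing$. By (F3), some pseudo-Anosov map has its attracting point in $U$. A high power of it produces a pants decomposition $\alpha$ with all its curves in $U$. Then $\alpha$ and $\psi\alpha$ have no common curve, so they fill.

For the datum $(\alpha,\psi\alpha,d,d)$ the matrix $A$ is symmetric, so $a=b$. Thus $\psi$ exchanges the two foliations. By (F1), it is realized by an affine map whose derivative is rotation by $\pi/2$. Hence $P$ and $P'$ are conjugate, and $t_0(M,P)\le t\ll\max d_i$.

The class of $(M,P)$ determines a primitive $d$ up to order. Letting $d$ vary gives $N_{\rm cusp}(T)\gg T^\xi$.

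### 6.2. Tools for the upper bound

By Lemma 2(c), after changing $T$ by a constant factor, it suffices to count the pairs $(M,P)$ arising from data $(\alpha,f\alpha,d,d)$ with $a=b$ and $t\le T$. We may fix $\alpha=(\alpha_1,\dots,\alpha_m)$.

Normalize $\sum a_i=1$, and write $\alpha(a)=\sum a_i\alpha_i$ and $\bar\alpha=\sum\alpha_i$. Equation (1) becomes
$$i\bigl(\alpha_i,f\alpha(a)\bigr)=i\bigl(\alpha_i,f^{-1}\alpha(a)\bigr)=ta_i/d_i. \tag{8}$$

Suppose first that $m=1$, and apply Lemma 3 to $(S,\alpha)$. The surface is square-tiled, with one horizontal cylinder and at most $T$ squares. Changing the twist coordinate of $f\alpha$ only shears it horizontally. So the class of $(M,P)$ is determined by the diagram and band weights. These range over cones of dimension at most $h-1$, giving $O(T^{h-1})$ classes.

From now on $m\ge2$. Equation (8) relates the two ends of a long Teichmüller geodesic. We show that this relation is rare by Margulis's method of thickening and mixing, which was applied to Teichmüller space in [ABEM].

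Use Dehn–Thurston coordinates for a pants decomposition containing $\alpha$. The numbers $i(\alpha_i,\cdot)$ are among the coordinates, and Thurston measure is a multiple of Lebesgue measure. Put
$$\Delta(\lambda,\lambda')=\sup_{\|\nu\|=1}|i(\lambda,\nu)-i(\lambda',\nu)|.$$

**(F4)** The metric $\Delta$ is at most a constant times the coordinate distance [LS]. Finitely many intersection numbers give a piecewise linear embedding of $\mathcal{ML}$ [FLP]. Consequently $\Delta$-balls of radius $\delta$ have Thurston measure $\asymp\delta^h$.

**(F5)** Under (F1), the area of $(\lambda,\mu)$ is $i(\lambda,\mu)$. The product of Thurston measures, denoted $\mathrm{vol}$, descends to Masur–Veech measure on the moduli space $\mathcal Q$ of flat surfaces. The volume of $\{\text{area}\le\rho\}\subset\mathcal Q$ is a finite positive multiple of $\rho^h$ [Ma, ABEM].

**(F6)** Let $g_T(\lambda,\mu)=(\lambda/T,T\mu)$. There is $\kappa_0>0$ such that on each area level, with its invariant probability measure,
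$$\Bigl|\int\phi\,(\psi\circ g_T)-\int\phi\int\psi\Bigr|\ll T^{-\kappa_0}\mathcal S(\phi)\mathcal S(\psi).$$
Here $\mathcal S(\phi)=\|\phi\|_2+\|\partial_\vartheta\phi\|_2$, and $\partial_\vartheta$ differentiates along rotations. This is the Avila–Resende spectral gap [AR] combined with Ratner's estimate [R].

### 6.3. The upper bound for $m\ge2$

For a small $\epsilon>0$ to be chosen, set
$$\eta=T^{-\epsilon},\qquad Y=\eta^{-1/(2m)},\qquad\omega=\eta^{2h+5},\qquad\delta=\eta^3\omega .$$

**Step 1: remove degenerate data.** By (6), the number of data with $e=d$ and $\max d_i>Y$ is $O(T^h/Y)$. Discard them.

Apply Lemma 3 to $(S,\alpha)$. Multiplying $f$ on the left by an element of $H$ does not change $f^{-1}\bar\alpha$, and multiplying on the right does not change $f\bar\alpha$. We may therefore assume that both $f\bar\alpha$ and $f^{-1}\bar\alpha$ have the form $\lambda(z)$ with $|z|\ll T$. In particular,
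$$\|f^{\pm1}\bar\alpha\|\ll T. \tag{9}$$

Discard the datum if either multicurve has a band weight in $(0,\eta T)$. The cones have dimension at most $h$, so there are $O(\eta T^h)$ such points $z$. Allowing for the choice of $d$, this discards $O(Y^m\eta T^h)=O(\eta^{1/2}T^h)$ data. By (2), the remaining data have $t\gg\eta T$.

**Step 2: quantitative filling.** For the remaining data, and for either sign, we claim that
$$\eta\|\nu\|\ll i(\nu,\bar\alpha)+T^{-1}i(\nu,f^{\pm1}\bar\alpha)\qquad(\nu\in\mathcal{ML}). \tag{10}$$

Suppose first that $i(\nu,\bar\alpha)=0$. Write $\nu=\sum c_i\alpha_i+\nu'$, where $\nu'$ is a measured lamination on $S$ cut along $\alpha$. Every nonzero band weight is at least $\eta T$, so
$$i(\nu,f^{\pm1}\bar\alpha)\ge\eta T\Bigl(\sum c_i+\sum_{x_b>0}i(\nu',b)\Bigr).$$
The bracket is one of finitely many continuous homogeneous functions of $\nu$. It is positive for $\nu\ne0$ because the systems fill. By compactness it is $\gg\|\nu\|$.

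For general $\nu$, set its coordinates $i(\alpha_i,\nu)$ to zero to obtain $\nu_0$. By (F4), $\Delta(\nu,\nu_0)\ll i(\nu,\bar\alpha)$. Inequality (10) for $\nu_0$, together with (9), gives (10) for $\nu$.

Applying (10) to $f^{\pm1}\nu$ and using (9) yields
$$\|f^{\pm1}\nu\|\ll(T/\eta)\|\nu\|. \tag{11}$$

**Step 3: thicken.** Round each $a_i$ up to a multiple $a'_i$ of $\omega$, and round $t/T$ up to a multiple $s$ of $\omega$. Since $\sum a_i=1$, the values $(d,a',s)$ divide the data into $O(Y^m\omega^{-m})$ classes. Fix a nonempty class, let $J$ be its size, and put $y_i=sa'_i/d_i$.

For a constant $c\ge1$, let $E_c$ be the set of $(\lambda,\mu)\in\mathcal{ML}^2$ satisfying
$$\Delta(\lambda,\alpha(a'))\le c\delta,\qquad\|\mu\|\le c,\qquad|i(\alpha_i,\mu)-y_i|\le c\omega\quad(1\le i\le m),$$
$$i(\lambda,\nu)+i(\mu,\nu)\ge\delta\|\nu\|/c\quad\text{for all }\nu .$$
Let $F_c$ be obtained from $E_c$ by exchanging the two coordinates. Then
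$$\mathrm{vol}(E_c)=\mathrm{vol}(F_c)\ll_c\delta^h\omega^m. \tag{12}$$
On these sets the area is $\sum a'_iy_i+O_c(\omega)$, and $\sum a'_iy_i\gg\eta/Y$. For large $T$ the area therefore lies between $\eta^2$ and a constant.

Let $f$ belong to the class, and let $\lambda,\lambda'$ lie in the $\Delta$-ball of radius $\delta$ about $\alpha(a')$. We claim that $(\lambda,f\lambda'/T)\in E_{c_0}$ for a constant $c_0$.

By (11), $\Delta(f\lambda'/T,f\alpha(a')/T)\ll\delta/\eta$. With (9), this bounds $\|f\lambda'/T\|$. By (8) and (9),
$$i(\alpha_i,f\lambda'/T)=T^{-1}i(f^{-1}\alpha_i,\lambda')=y_i+O(\omega).$$
Finally, $a_i'\ge\omega$, so (10) gives the last defining inequality for $(\alpha(a'),f\alpha(a')/T)$ with a constant $\gg\eta\omega$. The perturbation lowers this constant by $O(\delta/\eta)=O(\eta^2\omega)$, leaving more than $\delta$. This proves the claim.

Symmetrically, $(f^{-1}\lambda/T,\lambda')\in F_{c_0}$. So the pairs $(\lambda,f\lambda'/T)$ form a subset of $E_{c_0}\cap g_T^{-1}fF_{c_0}$ of volume $\gg\delta^{2h}T^{-h}$.

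Let $\Phi_c$ and $\Psi_c$ be the functions on $\mathcal Q$ obtained by summing the indicator functions of $E_c$ and $F_c$ over $\mathrm{Mod}$. Distinct data in the class have distinct $f$, so unfolding gives
$$J\,\delta^{2h}T^{-h}\ll\int_{\mathcal Q}\Phi_{c_0}\,(\Psi_{c_0}\circ g_T)\,d\mathrm{vol}. \tag{13}$$

**Step 4: mix.** Below, $C$ denotes exponents depending only on $g,n$.

Suppose a pair and its image under a mapping class $f'$ both lie in $E_c$. The last defining inequality gives $\|f'\gamma\|\ll_c\|\gamma\|/\delta$ for every curve $\gamma$. Apply this to a fixed finite filling family of curves and use (F2). It follows that $\Phi_c,\Psi_c\ll_c\delta^{-C}$.

Rotation by $\vartheta$ changes the horizontal and vertical variations of a flat geodesic by at most $|\vartheta|$ times its length. On $E_c$ it therefore moves both foliations by $O_c(|\vartheta|)$ in the metric $\Delta$. Hence rotations with $|\vartheta|\le\delta^2$ carry $E_c$ into $E_{c'}$, where $c'$ depends only on $c$. So do dilations by factors in $[1,1+\delta]$. The same holds for $F_c$.

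Average $\Phi_{c_0'}$ and $\Psi_{c_0'}$ over rotations, using a smooth bump function supported in $[-\delta^2,\delta^2]$. For a constant $c_1$, this gives functions with
$$\Phi_{c_0}\le\phi\le\Phi_{c_1},\qquad\Psi_{c_0}\le\psi\le\Psi_{c_1},\qquad\mathcal S(\phi),\mathcal S(\psi)\ll\delta^{-C}$$
on every area level.

The mean of $\psi$ on the level $\rho$ is at most the mean of $\Psi_{c_1'}$ on each level in $[\rho,(1+\delta)^2\rho]$. These levels have total volume $\gg\delta\rho^h$. By (12), for $\rho\ge\eta^2$ the mean of $\psi$ is therefore
$$\ll\delta^{-1}\eta^{-2h}\,\delta^h\omega^m .$$
Also $\int\phi\,d\mathrm{vol}\ll\delta^h\omega^m$. Apply (F6) on each level and integrate over the bounded range of areas. Then (13) gives
$$J\ll T^h\bigl(\omega^{2m}\delta^{-1}\eta^{-2h}+\delta^{-C}T^{-\kappa_0}\bigr).$$

Sum over the $O(\eta^{-1/2}\omega^{-m})$ classes. Since $m\ge2$, the first terms contribute
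$$\ll T^h\omega^{m-1}\eta^{-2h-4}\le\eta T^h .$$
The second terms contribute $O(\eta^{-C}T^{h-\kappa_0})$, which is $O(\eta T^h)$ once $\epsilon$ is small enough. Adding the data discarded in Step 1 gives a total of $O(T^{h-\epsilon/(2m)})$. Together with the case $m=1$, this proves Theorem C. ∎
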